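\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{subsection}

\def\R{\mathbb R}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\Sw{\mathcal S}
\def\p{\partial}
\def\x{\times}
\def\ph{\varphi}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\evol}{evol}

\title[A short way through the zoo]
{A short way through the zoo of diffeomorphism groups on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Michor and Mumford that
$\Diff_c(\R^n)$, $\Diff_{\Sw}(\R^n)$, $\Diff_{H^\infty}(\R^n)$, and
$\Diff_{\B}(\R^n)$ are regular Lie groups, each normal in the larger ones.
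The four cases are treated at once. Bijectivity, smoothness of inversion,
normality, and regularity all follow from one lemma on ordinary differential
equations in which the point of $\R^n$ is only a parameter.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof that the following groups of diffeomorphisms $\Id+g$
of $\R^n$ are regular Lie groups, and that each is normal in those listed after
it (see \ref{groups} for the definitions and \ref{main} for the statement):
\begin{itemize}
\item $\Diff_c(\R^n)$, where $g$ has compact support;
\item $\Diff_{\Sw}(\R^n)$, where $g$ is a Schwartz function;
\item $\Diff_{H^\infty}(\R^n)$, where each derivative of $g$ is square integrable;
\item $\Diff_{\B}(\R^n)$, where each derivative of $g$ is bounded.
\end{itemize}
This theorem is due to Michor and Mumford \cite{MM13}. They use covering space
theory for bijectivity, and Fa\`a di Bruno's formula in separate arguments for
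composition, inversion, and flows, with further estimates for $\Sw$ and
$H^\infty$. For earlier work see \cite{Michor80} and \cite{Glockner05} on
$\Diff_c$, \cite{HD10} on $\Diff_{H^\infty}$, and \cite{Walter12} on
$\Diff_{\Sw}$ and $\Diff_{\B}$. Ultradifferentiable versions are in \cite{KMR15}.
The closest predecessor of this note is \cite{KMR16}, where Kriegl, Michor, and
Rainer simplify the proof of the Lie group property. They establish exponential
laws for the model spaces, and these reduce smoothness of the group operations
to results on composition and inversion in several variables. Vector fields
which are only integrable in time are treated in \cite{NR19} and \cite{GS24};
we do not consider those stronger forms of regularity.

Our proof rests on two observations. First, flows, inverses, and conjugates can
all be written as $x\mapsto x+z$, where $z$ solves
$$
\p_t z=X(t,x+z)\qquad\text{or}\qquad \p_t z=d\ph(x+z)^{-1}v(x),
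$$
with $z=0$ at $t=0$. Here $x$ is a parameter, so we may estimate pointwise in
$x$ against a majorant, in the same way for all four spaces. Second, these
equations belong to a class which is stable under adjoining the variational
equation. So it is enough to estimate the solutions themselves, and their higher
derivatives need never be written down. As a result we use no Fa\`a di Bruno
formula, no change of variables in integrals, no local or global inverse
function theorem, and no scale of Banach manifolds.

The devices involved are classical. The second equation above is the one used
by Wa\.zewski \cite{Wazewski47} for implicit functions, also known as
Davidenko's equation. Induction by means of the variational equation is the
textbook proof of smooth dependence on parameters, see
\cite[Chapter V]{Hartman64}. Majorizing by local suprema is the idea behind
Wiener amalgam spaces. For ultradifferentiable classes, stability under
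inversion and under solving differential equations are shown to be equivalent
in \cite{RS16}. The strategy of testing along smooth curves, and their
description in \ref{families}(2), are taken from \cite{MM13}; we prove that
description directly. What is offered as new is the reduction of the whole
theorem to Lemmas \ref{subst} and \ref{ode}.

\section{Some facts from calculus}

\subsection{Smooth mappings}\label{smooth}
As in \cite{MM13} we work in the convenient calculus of \cite{KM97}. All locally
convex spaces below are complete, hence convenient. A mapping between open
subsets of such spaces is called \emph{smooth} if it takes smooth curves to
smooth curves. Continuous linear mappings are smooth. We need two facts from
\cite[Section 3]{KM97}, for a convenient vector space $E$.
\begin{enumerate}
\item A mapping $\R^m\to E$ is smooth if and only if all its iterated partial
derivatives exist and are continuous.
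\item The exponential law holds:
$C^\infty(\R^k,C^\infty(\R^l,E))=C^\infty(\R^{k+l},E)$.
\end{enumerate}

\subsection{Differential equations}\label{classical}
Let $F:\R^k\x\R\x\R^d\to\R^d$ be smooth, and bounded on $K\x\R^d$ for each
compact $K\subset\R^k\x\R$. Then the problem $\p_tz=F(q,t,z)$, $z(q,0)=0$ has a
unique solution $z:\R^k\x\R\to\R^d$, and $z$ is smooth. We also use Gr\"onwall's
inequality, in the form
$$
|w'|\le C(1+|w|)\quad\implies\quad 1+|w(t)|\le(1+|w(0)|)\,e^{C|t|},
$$
and Liouville's formula $(\det W)'=(\operatorname{tr}P)\det W$ for a matrix
solution of $W'=PW$. All this is in \cite[Chapters II--V]{Hartman64}.

\section{The groups of diffeomorphisms}

\subsection{The model spaces}\label{spaces}
Let $\A$ be one of the following spaces of smooth functions on $\R^n$, each with
its usual topology. The inclusions are continuous, the last one by Sobolev's
embedding theorem:
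$$
C^\infty_c\subset\Sw\subset H^\infty\subset\B .
$$
A measurable function $h:\R^n\to[0,\infty)$ is called an \emph{$\A$-majorant} if
\begin{itemize}
\item for $\A=C^\infty_c$: it is bounded and vanishes outside a compact set;
\item for $\A=\Sw$: $(1+|x|)^kh(x)$ is bounded for each $k$;
\item for $\A=H^\infty$: it is square integrable;
\item for $\A=\B$: it is bounded.
\end{itemize}
Sums and positive multiples of majorants are majorants. A set $\mathcal F$ of
smooth functions is a bounded subset of $\A$ provided that, for each multi-index
$\alpha$, the functions $|\p^\alpha f|$, $f\in\mathcal F$, lie below a common
$\A$-majorant. For $\A\ne H^\infty$ the converse holds as well; this is the usual
description of the bounded sets.

Consider now functions $u(p,x)$ of $x\in\R^n$ with a parameter $p\in\R^m$. We say
that $u$ is \emph{$\A$-dominated} if for each compact $K\subset\R^m$ there is an
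$\A$-majorant $h$ with
$$
|u(p,x)|\le h(x)\qquad\text{for all }p\in K,\ x\in\R^n.
$$
Thus $\B$-dominated means bounded in $x$, locally uniformly in $p$. We write
$\A_m$ for the space of all $u\in C^\infty(\R^m\x\R^n)$ such that $u$ and all its
partial derivatives in $(p,x)$ are $\A$-dominated. Vector valued functions are
treated componentwise.

\subsection{Regular Lie groups}\label{regular}
Let $G$ be a Lie group with Lie algebra $\mathfrak g$, and let $\mu^a$ denote
right translation by $a\in G$. Following \cite{Milnor84} and \cite[38.4]{KM97},
$G$ is \emph{regular} if for each $X\in C^\infty(\R,\mathfrak g)$ the problem
$$
\p_t\ph(t)=T_e(\mu^{\ph(t)})X(t),\qquad\ph(0)=e,
$$
has a smooth solution $\ph:\R\to G$, necessarily unique, and if the mapping
$\evol:C^\infty(\R,\mathfrak g)\to G$, $X\mapsto\ph(1)$, is smooth.

\subsection{The sets $\Diff_\A(\R^n)$}\label{groups}
For $g\in\A^n$ let $\delta(g)=\inf_x\det(\mathbb I_n+dg(x))$, and put
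$$
\Diff_\A=\Diff_\A(\R^n)=\{\Id+g:\ g\in\A^n,\ \delta(g)>0\}.
$$
For $\A=C^\infty_c$ we write $\Diff_c$. If $\A\ne\B$, then $dg$ is square
integrable and uniformly continuous, so it tends to $0$ at infinity. In that case
$\delta(g)>0$ just says that the determinant is positive everywhere. Hence these
are the sets considered in \cite{MM13}. We do not assume that their elements are
bijective.

The function $\delta$ is continuous on $\B^n$, hence on $\A^n$. So
$\Id+g\mapsto g$ maps $\Diff_\A$ onto an open subset of $\A^n$, and we take this
as a global chart.

\begin{lem}[Smooth families]\label{families}
For a function $u:\R^m\x\R^n\to\R$ the following are equivalent.
\begin{enumerate}
\item $p\mapsto u(p,\cdot)$ is a smooth mapping $\R^m\to\A$.
\item $u$ is smooth, and $\{\p_p^\beta u(p,\cdot):p\in K\}$ is a bounded subset
of $\A$ for each $\beta$ and each compact $K\subset\R^m$.
\item $u\in\A_m$.
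\end{enumerate}
\end{lem}

\begin{proof}
(1)$\Rightarrow$(2). The inclusion $\A\to C^\infty(\R^n)$ is continuous, so $u$
is smooth by \ref{smooth}(2). The partial derivatives of $p\mapsto u(p,\cdot)$
are the mappings $p\mapsto\p_p^\beta u(p,\cdot)$. They are continuous into $\A$,
hence bounded on $K$.

(2)$\Rightarrow$(3). For $\A\ne H^\infty$ this is contained in \ref{spaces}. For
$\A=H^\infty$ let $f$ be a partial derivative of $u$ and let $K$ be a cube. The
fundamental theorem of calculus, applied in each variable $p_i$ in turn, gives
$$
\sup_{p\in K}|f(p,x)|\le
C_K\sum_{\beta\in\{0,1\}^m}\int_K|\p_p^\beta f(p,x)|\,dp .
$$
The right hand side is in $L^2(\R^n)$ by (2) and Minkowski's inequality.

(3)$\Rightarrow$(1). Fix $p$. Taylor's formula in $p$, applied to each
$\p_x^\alpha u$, shows that the $\alpha$-th derivatives of the functions
$$
|q|^{-2}\bigl(u(p+q,\cdot)-u(p,\cdot)-d_pu(p,\cdot)q\bigr),\qquad 0<|q|\le1,
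$$
have a common majorant. So these functions form a bounded set in $\A$. Hence
$p\mapsto u(p,\cdot)$ is continuous into $\A$ and has the partial derivatives
$p\mapsto\p_{p_i}u(p,\cdot)$. Since $\p_{p_i}u\in\A_m$, the argument can be iterated.
\end{proof}

\subsection{Ideal and translation properties of $\A_m$}\label{rules}
By its definition and \ref{families}(1), the vector space $\A_m$ is stable under
partial derivatives and contained in $\B_m$. By \ref{families}(1) we may also add
dummy parameters or fix some of the parameters. Moreover:
\begin{enumerate}
\item $\B_m\cdot\A_m\subset\A_m$, by the product rule. Note that $\B_m$ contains
all smooth functions of $p$ alone.
\item If $u\in\B_m$ has no zeros and $1/u$ is $\B$-dominated, then $1/u\in\B_m$,
by the quotient rule.
\item If $u\in\A_m$, then $u(p,x+y)$, with parameter $(p,y)$, is in $\A_{m+n}$.
This follows from \ref{families}(2), because derivatives in $y$ are derivatives
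in $x$, and the translates of a bounded subset of $\A$ by a bounded set of
vectors form a bounded subset of $\A$.
\end{enumerate}
From here on we make no distinction between the four spaces.

\begin{lem}[Substitution]\label{subst}
Let $V\in\A_{m+d}$, with parameter $(p,y)\in\R^m\x\R^d$, and let
$b\in(\B_m)^d$. Then the function $V[b](p,x):=V(p,b(p,x),x)$ is in $\A_m$.
\end{lem}

\begin{proof}
If $p$ stays in a compact set, then so does $(p,b(p,x))$. Hence $V[b]$ is
$\A$-dominated; for this we need only that $b$ is $\B$-dominated.
Let $\p$ be a first order partial derivative in one of the variables $(p,x)$.
For any smooth $b$ the chain rule says
\begin{equation}\label{chain}
\p(V[b])=V^\p[b,\p b],\qquad
V^\p(p,y,w,x):=\p V(p,y,x)+d_yV(p,y,x)\,w .
\end{equation}
We have $V^\p\in\A_{m+2d}$ by \ref{rules}(1), and $(b,\p b)\in(\B_m)^{2d}$. So
$\p(V[b])$ has the same form as $V[b]$, with $2d$ in place of $d$. By induction
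every partial derivative of $V[b]$ has this form, and is therefore $\A$-dominated.
\end{proof}

\begin{lem}[Integration]\label{ode}
Let $V\in(\A_{m+1+d})^d$, with parameter $(p,t,y)\in\R^m\x\R\x\R^d$. Suppose that
$V(p,t,y,x)$ is bounded in $(y,x)$, locally uniformly in $(p,t)$. Then the solution of
$$
\p_tz(p,t,x)=V(p,t,z(p,t,x),x),\qquad z(p,0,x)=0,
$$
exists for all $t$ and belongs to $(\A_{m+1})^d$.
\end{lem}

\begin{proof}
Call a smooth function $z(p,t,x)$, with values in any $\R^d$, \emph{admissible} if
it is $\B$-dominated, if $z_0:=z|_{t=0}$ is in $(\A_m)^d$, and if $\p_tz=V[z]$ for
some $V\in(\A_{m+1+d})^d$. No further bound on $V$ is required here. The solution
in the statement exists and is smooth by \ref{classical}. It is $\B$-dominated by
the assumed bound, so it is admissible.

\emph{An admissible $z$ is $\A$-dominated.} Indeed, $V[z]$ is $\A$-dominated as in
the proof of \ref{subst}, and $z=z_0+\int_0^tV[z]\,ds$.

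\emph{If $z$ is admissible, so is $(z,\p z)$}, for each first order partial
derivative $\p$ in one of the variables $(p,t,x)$. Indeed, by \eqref{chain} the
function $w=\p z$ satisfies
$$
\p_tw=V^\p[z,w]=(\p V)[z]+(d_yV)[z]\,w .
$$
So $(z,w)$ solves the equation with right hand side
$(V,V^\p)\in(\A_{m+1+2d})^{2d}$. The initial value $w_0$ equals $\p z_0$ if
$\p\ne\p_t$, and $(V|_{t=0})[z_0]$ if $\p=\p_t$. In both cases it is in $(\A_m)^d$,
in the second by \ref{subst}. Finally, $w_0$ and the coefficients $(\p V)[z]$ and
$(d_yV)[z]$ are $\B$-dominated, so $w$ is $\B$-dominated by Gr\"onwall's inequality.

By induction, every partial derivative of an admissible function is part of an
admissible function, and is therefore $\A$-dominated.
\end{proof}

\begin{thm}[Michor and Mumford]\label{main}
Each of the four sets $\Diff_\A(\R^n)$ consists of diffeomorphisms and is a smooth
regular Lie group under composition. The inclusions
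$$
\Diff_c(\R^n)\to\Diff_{\Sw}(\R^n)\to\Diff_{H^\infty}(\R^n)\to\Diff_{\B}(\R^n)
$$
are smooth injective homomorphisms, and each group is normal in all groups to its right.
\end{thm}

\begin{proof}
By \ref{families}, the smooth curves in $\Diff_\A$ are the functions
$\ph(p,x)=x+g(p,x)$ with $g\in(\A_1)^n$ and $\delta(g(p,\cdot))>0$ for all $p\in\R$.
Single elements are regarded as constant curves. Composition is always meant in $x$,
for fixed values of the parameters.

\emph{Composition.} By \ref{rules}(3) and \ref{subst},
\begin{equation}\label{comp}
f\in\A_1,\quad g\in(\B_1)^n\quad\implies\quad f\circ(\Id+g)\in\A_1 .
\end{equation}
Since $(\Id+f)\circ(\Id+g)=\Id+g+f\circ(\Id+g)$, and since Jacobian determinants
multiply, $\Diff_\A$ is a monoid with smooth multiplication.

\emph{An equation.} Let $\ph$ be a smooth curve in $\Diff_\B$ and let $v\in(\A_1)^n$.
We claim that there is a $z\in(\A_1)^n$ with
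\begin{equation}\label{solve}
\ph\circ(\Id+z)=\ph+v .
\end{equation}
As $\delta$ is continuous, $\det d_x\ph$ has a positive lower bound, locally
uniformly in $p$. So $M=(d_x\ph)^{-1}$ has entries in $\B_1$, by Cramer's rule and
\ref{rules}(2). By \ref{rules}(1) and (3), Lemma \ref{ode} applies to
$$
V(p,t,y,x)=M(p,x+y)\,v(p,x).
$$
Its solution $Z\in(\A_2)^n$ satisfies
$$
\p_t\bigl(\ph(p,x+Z)\bigr)=d_x\ph(p,x+Z)\,M(p,x+Z)\,v(p,x)=v(p,x).
$$
Integrating from $t=0$ to $t=1$ gives \eqref{solve} with $z=Z|_{t=1}$.

\emph{Inversion.} Let $\ph=\Id+g$ be a smooth curve in $\Diff_\A$, and take $v=-g$
in \eqref{solve}. Then $\psi=\Id+z$ satisfies $\ph\circ\psi=\Id$. For each $p$ we get
$\det d_x\psi\ge1/\sup_x\det d_x\ph>0$, so $\psi$ is a smooth curve in $\Diff_\A$.
A monoid in which every element has a right inverse is a group. Hence $\Diff_\A$ is
a group, its elements are diffeomorphisms, and $\psi=\ph^{-1}$. So inversion is
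smooth, and $\Diff_\A$ is a Lie group. The inclusions in the theorem are smooth
because they are continuous and linear in the charts.

\emph{Normality.} Let $\ph\in\Diff_\B$ and $\sigma=\Id+s\in\Diff_\A$. By \eqref{comp}
we may take $v=s\circ\ph$ in \eqref{solve}, which then reads
$\ph\circ(\Id+z)=\sigma\circ\ph$. Thus
$$
\ph^{-1}\circ\sigma\circ\ph=\Id+z\in\Diff_\B\cap(\Id+\A^n)=\Diff_\A .
$$
So $\Diff_\A$ is normal in $\Diff_\B$, and hence in each group between the two.

\emph{Regularity.} The Lie algebra is $\mathfrak g=\A^n$. In the chart, right
translation by $\ph$ is the affine mapping $f\mapsto(\ph-\Id)+f\circ\ph$. So the
problem in \ref{regular} is
\begin{equation}\label{flow}
\p_t\ph=X\circ\ph,\qquad\ph|_{t=0}=\Id .
\end{equation}
By \ref{smooth}(2) and \ref{families}, a smooth curve in $C^\infty(\R,\mathfrak g)$
is a function $X(p,t,x)$ in $(\A_2)^n$. By \ref{rules}(3), Lemma \ref{ode} applies to
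$$
V(p,t,y,x)=X(p,t,x+y).
$$
It gives $z\in(\A_2)^n$ such that $\ph=\Id+z$ solves \eqref{flow}. By Liouville's formula,
$$
\det d_x\ph(p,t,x)=\exp\int_0^t(\operatorname{div}X)(p,s,\ph(p,s,x))\,ds ,
$$
which has a positive lower bound in $x$. So $\ph$ is a smooth mapping
$\R^2\to\Diff_\A$. Taking $X$ independent of $p$, we see that \eqref{flow} always has
a smooth solution in $\Diff_\A$. Setting $t=1$, we see that $\evol$ takes smooth curves
to smooth curves. Hence $\Diff_\A$ is regular.
\end{proof}

\begin{cor}
Pullback is a smooth action of $\Diff_\B(\R^n)$ on the space of tensor fields of any
fixed type with components in $\A$. This space is also preserved by Lie derivatives
along vector fields with components in $\B$.
\end{cor}

\begin{proof}
Let $\ph$ be a smooth curve in $\Diff_\B$, and let $T$ have components in $\A_1$. The
components of $\ph^*T$ are linear combinations of those of $T\circ\ph$, with
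coefficients polynomial in the entries of $d_x\ph$ and $(d_x\ph)^{-1}$. They are in
$\A_1$ by \eqref{comp} and \ref{rules}(1). The second assertion follows from
\ref{rules}(1) and the coordinate formula for the Lie derivative.
\end{proof}

\begin{remark*}
The normality argument applies to smooth curves $\ph$ and $\sigma$ as it stands, so
the conjugation action of $\Diff_\B$ on $\Diff_\A$ is smooth. With majorants in $L^q$,
$1\le q<\infty$, the same proof covers the groups modelled on $\bigcap_kW^{k,q}(\R^n)$
which appear in \cite{KMR16}.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{Glockner05}
H.~Gl\"ockner, \emph{$\Diff(\R^n)$ as a Milnor--Lie group},
Math. Nachr. \textbf{278} (2005), 1025--1032.

\bibitem{GS24}
H.~Gl\"ockner and A.~Suri, \emph{$L^1$-regularity of strong ILB-Lie groups},
arXiv:2410.02909.

\bibitem{Hartman64}
P.~Hartman, \emph{Ordinary differential equations}, Wiley, New York, 1964.

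\bibitem{HD10}
N.~Hermas and S.~Djebali, \emph{Existence de g\'eod\'esiques d'un groupe de
diff\'eomorphismes muni d'une m\'etrique de Sobolev},
Afr. Diaspora J. Math. \textbf{9} (2010), 50--63.

\bibitem{KM97}
A.~Kriegl and P.~W. Michor, \emph{The convenient setting of global analysis},
Math. Surveys Monogr. 53, Amer. Math. Soc., Providence, 1997.

\bibitem{KMR15}
A.~Kriegl, P.~W. Michor, and A.~Rainer,
\emph{An exotic zoo of diffeomorphism groups on $\R^n$},
Ann. Global Anal. Geom. \textbf{47} (2015), 179--222; arXiv:1404.7033.

\bibitem{KMR16}
A.~Kriegl, P.~W. Michor, and A.~Rainer,
\emph{The exponential law for spaces of test functions and diffeomorphism groups},
Indag. Math. \textbf{27} (2016), 225--265; arXiv:1411.0483.

\bibitem{Michor80}
P.~W. Michor, \emph{Manifolds of differentiable mappings}, Shiva, Orpington, 1980.

\bibitem{MM13}
P.~W. Michor and D.~Mumford, \emph{A zoo of diffeomorphism groups on $\R^n$},
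Ann. Global Anal. Geom. \textbf{44} (2013), 529--540; arXiv:1211.5704.

\bibitem{Milnor84}
J.~Milnor, \emph{Remarks on infinite-dimensional Lie groups}, in: Relativity, groups
and topology II (Les Houches, 1983), North-Holland, Amsterdam, 1984, 1007--1057.

\bibitem{NR19}
D.~N. Nenning and A.~Rainer, \emph{The Trouv\'e group for spaces of test functions},
arXiv:1711.01196.

\bibitem{RS16}
A.~Rainer and G.~Schindl, \emph{Equivalence of stability properties for
ultradifferentiable function classes}, arXiv:1407.6673.

\bibitem{Walter12}
B.~Walter, \emph{Weighted diffeomorphism groups of Banach spaces and weighted mapping
groups}, Dissertationes Math. \textbf{484} (2012); arXiv:1006.5580.

\bibitem{Wazewski47}
T.~Wa\.zewski, \emph{Sur l'\'evaluation du domaine d'existence des fonctions implicites
r\'eelles ou complexes}, Ann. Soc. Polon. Math. \textbf{20} (1947).

\end{thebibliography}

\end{document}
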